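\documentclass{article}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lr}{\mathcal{L}^{\mathrm r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
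\newcommand{\fm}[1]{[\![#1]\!]}

\title{Validity of the semi-strong pulse dynamics in an extended Klausmeier model with spatially varying coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pulses in the extended Klausmeier (Gray--Scott) model are usually studied through a formally derived ODE for their positions. We prove this reduction for any number of pulses, on any terrain with bounded derivatives up to third order, and throughout the parameter region in which it was derived. In that region $N$-pulse patterns persist, and obey the ODE, for all time. The result extends to the saddle-node and Hopf scalings under the usual nonlocal eigenvalue condition, and it fails when that condition is strictly violated. In the travelling wave scaling the ODE is not the correct limit. There we prove convergence, with a rate, to a free boundary problem of Stefan type. For the Gray--Scott nonlinearity, this moves the damping threshold $\alpha<1/2$ of Bellsky, Doelman, Kaper and Promislow to its sharp value $\alpha<4$. The proofs combine barriers for the slow field with a Liouville theorem for the linearized pulse amplitudes.
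\end{abstract}

\section{Introduction}

Reaction-diffusion systems in which one species spreads much faster than the other support patterns made of narrow pulses. If the pulses are so far apart that all components return to rest between them, their motion is well understood~\cite{Ei,Pro}. In many applications they are much closer. They then compete for the rapidly diffusing species, and their heights, their speeds and their stability all change at leading order as they move. This is the \emph{semi-strong} regime. Most of what is known about it comes from replacing the PDE, by formal asymptotics, with an ODE for the pulse positions~\cite{DEK,IW,DK,SWR,CW,BD}. In this article we determine when that replacement is correct for the extended Klausmeier model
\begin{equation}\label{eq:model}
\left\{\begin{array}{rcl}
\partial_tU&=&\partial_x^2U+f(x)\partial_xU+g(x)U+a-U-UV^2,\\[.1cm]
\partial_tV&=&D^2\partial_x^2V-mV+UV^2,
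\end{array}\right.
\end{equation}
with $x\in\R$ and $a,m,D>0$, in the form studied by Bastiaansen, Chirilus-Bruckner and Doelman~\cite{BCD}.

\begin{remark}[\underline{Application of the model}]
In dryland ecology $U$ is water, $V$ is vegetation, $a$ is rainfall and $m$ is mortality~\cite{Kla}. A terrain of height $h$ gives $f=h'$ and $g=h''$~\cite{BD}. For $f=g=0$, system~\eqref{eq:model} is a rescaled Gray--Scott model.
\end{remark}

Four combinations of the parameters matter:
\begin{equation}\label{eq:parameters}
\eps=\frac am,\qquad \mu=\frac{m\sqrt m\,D}{a^2},\qquad \nu=\frac{m^2D}{a^2},\qquad \tau=\frac{Da^2}{m\sqrt m}.
\end{equation}
They control, in this order, pulse splitting and the saddle-node, Hopf and travelling wave bifurcations. The formal theory~\cite{BD} takes all four small, and also admits $\mu,\nu=\cO(1)$. It predicts that pulses at $P_1<\dots<P_N$ move according to the \emph{pulse location ODE}
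\begin{equation}\label{eq:ODE}
\frac{dP_j}{dt}=\tau c_j,\qquad c_j:=\frac16\left[(p_j^+)^2-(p_j^-)^2\right],\qquad p_j^\pm:=w_x(P_j^\pm).
\end{equation}
Here the bounded function $w$ and the amplitudes $q_j>0$ solve
\begin{equation}\label{eq:DAE}
\cL w+1=0\ \ (x\neq P_j),\qquad w(P_j)=\mu q_j,\qquad p_j^+-p_j^-=\frac6{q_j},\qquad \cL:=\partial_x^2+f\partial_x+g-1.
\end{equation}

Semi-strong reductions have been justified by a renormalization group method in a few cases: for two pulses in a regularized Gierer--Meinhardt model~\cite{DKP}, for fronts in a three-component system~\cite{HDKP}, and for $N$ pulses in a family with power nonlinearities by Bellsky, Doelman, Kaper and Promislow~\cite{BDKP}. The last of these is the closest to our work. For~\eqref{eq:model} it covers $f=g=0$ and one segment of the Hopf scaling $\nu=\cO(1)$; see~\cite[Section 1.1]{BD}. Its restriction is that the damping of the slow field, written there as $\epsilon^\alpha$, must have $\alpha<\frac12$. The Gray--Scott scaling that motivated~\cite{BDKP} lies beyond this bound. Its authors suggest that positions alone might then fail to describe the dynamics, and they pose this regime as an open problem. The validity of the reduction in general is named as an open question in~\cite[Section 4]{BCD}, where~\eqref{eq:ODE} is for this reason only derived formally.

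We answer this question for~\eqref{eq:model} when $\eps\ll1$ and $\mu,\nu,\tau$ are bounded.
\begin{itemize}
\item If $\eps,\mu,\nu,\tau$ are small, with no relation between them, then $N$-pulse patterns persist for all $t\ge0$ and their velocities are given by~\eqref{eq:ODE}. No spectral assumption is needed (Corollary~\ref{cor:global}).
\item If $\mu,\nu=\cO(1)$, the same holds as long as a nonlocal eigenvalue problem (NLEP) is stable (Theorem~\ref{thm:ode}). It fails where the NLEP is unstable (Theorem~\ref{thm:necessity}).
\item If $\tau$ is of order one, the limit is not~\eqref{eq:ODE} but a free boundary problem in which $w$ remains dynamic (Theorem~\ref{thm:fbp} and Corollary~\ref{cor:sharp}). In the scaling of~\cite{BDKP} this happens at $\alpha=4$, and the ODE is valid for $0<\alpha<4$ (Remark~\ref{rem:alpha}).
\end{itemize}
A problem of this Stefan type was derived formally for the Gray--Scott model by Chen and Ward~\cite{CW}. A related formal delay equation for fronts appears in~\cite{CVV}. Neither the reduced equations nor the NLEP are new; our contribution is the proof that they describe the PDE.

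The method of~\cite{BDKP} freezes the linearization over successive time intervals, and therefore weighs the motion of the pulses against the weak damping. We do not freeze it. We treat the pulses as strong moving sinks, and estimate the slow field with barriers that move with them. The only step that uses spectral information concerns the even part of each pulse. There we argue by contradiction on the time scale $1/m$, on which the pulses do stand still, and exclude the limit by the Paley--Wiener theorem. Deducing uniform estimates from a limit problem in this way is familiar from the theory of stationary spikes~\cite{WW}. The velocity law then follows from the odd part of each pulse, by the solvability computation of~\cite{BD,BCD}.

The paper is organized as follows. Section~\ref{sec:reduced} describes the reduced problems and states the results. Section~\ref{sec:estimates} proves one a priori estimate that covers all regimes. Section~\ref{sec:proofs} deduces the theorems from it, and Section~\ref{sec:discussion} discusses what remains open.

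\subsection{Assumptions}
Throughout we assume:
\begin{align*}
\mathbf{(H1):}\qquad& f,g\in C_b^1(\R);\\
\mathbf{(H2):}\qquad& \cL u_b+1=0\mbox{ has a solution with }0<\inf u_b\le\sup u_b<\infty.
\end{align*}
Thus we only ask for a positive bare soil state. The coefficients need not be small, symmetric or convergent at infinity.

\begin{remark}[\underline{(H2) holds for every terrain}]
If $\sup g<1$, constant sub- and supersolutions give (H2). It also holds whenever $f=h'$ and $g=h''$ satisfy (H1). Indeed, $\cL e^{-h}=-e^{-h}$, so the maximum principle holds on bounded intervals, and $\cL u_n=-1$, $u_n(\pm n)=0$ has a solution $u_n\geq 0$. Testing with $\vartheta=\sech(\eta(x-x_0))$, for a fixed small $\eta$, gives
$\int\vartheta\ge\int u_n(\vartheta-\vartheta''+f\vartheta')\ge\frac12\int u_n\vartheta$.
So $u_n$ is locally bounded in $L^1$, and hence in $C^2$, uniformly in $n$ and $x_0$. Any limit is bounded, and comparison with $c(1-(x-x_0)^2)$ bounds it from below.
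\end{remark}

\section{Analysis of the reduced problems}\label{sec:reduced}

The pulses have width $\kappa:=D/\sqrt m$. With $U=au$ and $V=av/(D\sqrt m)$, system~\eqref{eq:model} becomes
\begin{equation}\label{eq:scaled}
u_t=\cL u+1-\frac{uv^2}{\mu\kappa},\qquad \frac1m v_t=\kappa^2v_{xx}-v+\frac{uv^2}{\mu}.
\end{equation}
We may regard $\eps,\mu,\nu$ as the independent parameters. Then
\begin{equation}\label{eq:relations}
m=\nu^2/\mu^2,\qquad\kappa=\eps^2\mu,\qquad \kappa\sqrt m=\eps^2\nu,\qquad \tau=\eps^2\kappa m,\qquad \tau\mu=\eps^4\nu^2 .
\end{equation}
We solve~\eqref{eq:scaled} in the space of pairs for which $u$ and $v\cosh(x/2\kappa)$, together with their first derivatives, are bounded and uniformly continuous. It is locally well posed there, and solutions continue while their norm stays bounded.

The pulse profile $\omega(\xi)=\frac32\sech^2(\xi/2)$ solves $\omega''-\omega+\omega^2=0$. With $\langle\cdot,\cdot\rangle$ the $L^2$ pairing,
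\begin{equation}\label{eq:integrals}
\langle\omega,\omega\rangle=6,\qquad\langle\omega',\omega'\rangle=\tfrac65,\qquad\langle\xi\omega^2,\omega'\rangle=-\tfrac{12}5 .
\end{equation}
A \emph{configuration} is a vector $P$ with $P_1<\dots<P_N$, and $\cP_d$ is the set of those with all gaps $P_{j+1}-P_j\ge d$. We write
\[
\xi_j=\frac{x-P_j}\kappa,\qquad\omega_j=\omega(\xi_j),\qquad\xi_*=\min_j|\xi_j|,\qquad\Theta=e^{-\xi_*/2},\qquad J_\kappa(x)=\frac{\omega(x/\kappa)^2}{6\kappa}.
\]
Convolution with $J_\kappa$ rounds off the corners of $w$. The distance from $(u,v)$ to the pattern described by $(w,P,q)$ is
\begin{equation}\label{eq:distance}
\mathfrak d:=\|u-J_\kappa*w\|_{C^1}+\max_j\Big|\frac{u(P_j)}\mu-q_j\Big|+\Big\|v-\sum_j\frac{\omega_j}{q_j}\Big\|_\Theta,\qquad
\|\psi\|_\Theta:=\sup_x\frac{|\psi|+\kappa|\psi_x|}{\Theta}.
\end{equation}

\subsection{Quasi-steady $N$-pulse patterns}

Let $2\gamma_0=1/\sup u_b$. By comparison, $e^{t\cL}u_b\le e^{-2\gamma_0t}u_b$, so $e^{t\cL}$ decays exponentially on $L^\infty$. Its kernel $\Gamma(t,x,y)\ge0$ is therefore integrable in $t$. For $\re\lambda\ge0$ put
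\[
G_\lambda(x,y)=\int_0^\infty e^{-\lambda t}\Gamma(t,x,y)\,dt,\qquad \mathbf G_\lambda(P)=\big(G_\lambda(P_i,P_j)\big)_{i,j}.
\]
We have $\int G_0(x,y)\,dy=u_b(x)$. ODE estimates, first in $y$ and then in $x$, show that $G_0$ is bounded and Lipschitz, and that $\partial_x^2G_0$ and $\partial_x\partial_yG_0$ are bounded off the diagonal. Problem~\eqref{eq:DAE} is equivalent to
\begin{equation}\label{eq:amplitude}
w(x;P)=u_b(x)-\sum_j\frac6{q_j}G_0(x,P_j),\qquad \mu q_i+\sum_j\frac6{q_j}G_0(P_i,P_j)=u_b(P_i).
\end{equation}
A \emph{branch} is a Lipschitz family $q(P,\mu)$ of positive solutions with $q_j$ and $1/q_j$ bounded. On a branch, $w$, $w_x$, $w_{xx}$ and $\partial_Pw$ are bounded off the pulses, and $c_j=c_j(P,\mu)$ is Lipschitz.

\begin{lemma}[\underline{Quasi-steady amplitudes}]\label{lem:green}
\leavevmode
\begin{enumerate}
\item[(i)] If $\lambda\ge0$ and $\Lambda\ge0$ is diagonal, then $\Lambda+\mathbf G_\lambda(P)$ is invertible.
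\item[(ii)] There is $l_0>0$ such that, for $\mu=0$ and $l\le l_0$, the slope $|w_x|$ at an end of a gap is at most $l$ if the gap has length $l$. It is at least $l/3$ if the gap has length at least $l$ or is a half-line.
\item[(iii)] For every $d>0$ there are $\mu_d>0$ and a branch on $\cP_d\times[0,\mu_d]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=\sum_j\sigma_jG_\lambda(\cdot,P_j)$. Its derivative jumps by $-\sigma_j$ at $P_j$. Since $u_b$ is a strict supersolution, $|Z|/u_b$ attains its maximum at some $P_j$. Suppose that $(\Lambda+\mathbf G_\lambda)\sigma=0$ and $Z\ne0$, say with $Z(P_j)>0$. Then $Z(P_j)=-\Lambda_j\sigma_j$ forces $\sigma_j<0$, which is impossible at a maximum. This proves (i). The same maximum principle and ODE estimates give $|\sigma|\le C(d)\max_j|Z(P_j)|$ for $\lambda=0$, so $\mathbf G_0^{-1}$ is bounded on $\cP_d$.

For $\mu=0$, $w\ge0$ solves a Dirichlet problem on each gap. On a short gap $-w''=1+\cO(l)$, so the end slopes have modulus $\frac l2(1+\cO(l))$. By comparison, the modulus of the slope at one end increases when the other end moves away. This proves (ii). In particular $6/q_j=p_j^+-p_j^-$ is bounded above and away from zero on $\cP_d$ when $\mu=0$. Now (iii) follows from the contraction principle applied to $6/q=\mathbf G_0^{-1}(u_b(P)-\mu q)$.
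\end{proof}

\subsection{The quasi-steady spectrum}

The operator $\Lr=\partial_\xi^2-1+2\omega$ has spectrum $(-\infty,-1]\cup\{-\frac34,0,\frac54\}$. Its only odd eigenfunction is $\omega'$, with eigenvalue $0$. Inverting on even functions, we set
\[
\cR(\lambda)=\langle\omega,(\Lr-\lambda)^{-1}\omega^2\rangle\qquad(\re\lambda\ge0,\ \lambda\neq\tfrac54).
\]
The following is the standard NLEP condition; compare~\cite{DGK,SWR,BDKP,BD}.

\begin{definition}[\underline{NLEP stability}]\label{def:stable}
For $\mu_0,\nu_0\ge0$, a configuration $P$ and $q\in(0,\infty)^N$, let
\[
\cN(\lambda)=\begin{cases}\mu_0\diag(q_j^2)+(6-2\cR(\lambda))\,\mathbf G_{m_0\lambda}(P),\quad m_0=\nu_0^2/\mu_0^2,&\mbox{if }\mu_0>0,\\[.1cm]
\diag\big(\nu_0q_j^2\sqrt\lambda+3-\cR(\lambda)\big),&\mbox{if }\mu_0=0.\end{cases}
\]
The pair $(P,q)$ is \emph{stable} at $(\mu_0,\nu_0)$ if $\det\cN$ has no zero $\lambda\ne\frac54$ with $\re\lambda\ge0$. It is \emph{unstable} if there is such a zero with $\re\lambda>0$.
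\end{definition}

We use two known results.
\begin{itemize}
\item \emph{Wei's theorem} (\cite{Wei}; see also~\cite[Chapter 3]{WW}). Every nonzero eigenvalue of $\cA:=\Lr-\frac13\omega^2\langle\omega,\cdot\rangle$ has negative real part.
\item \emph{The Paley--Wiener theorem} (\cite[Chapter 2, Theorem 4.1]{GLS}). Let $B\in L^1(0,\infty)$ be matrix valued, with Laplace transform $\hat B$. If $\det(I+\hat B(\lambda))\ne0$ for $\re\lambda\ge0$, then $(I+\hat B)^{-1}-I$ is the transform of an $L^1(0,\infty)$ function. In particular, $\sigma+B*\sigma=0$ then has no nonzero bounded solution on $(-\infty,0]$.
\end{itemize}
Since $\Lr\omega=\omega^2$, an even element of $\ker\cA$ is a multiple of $\omega$. As $\cA\omega=-\omega^2$, it is zero. Both $\cA$ and $\Lr$ are relatively compact perturbations of $\partial_\xi^2-1$ and generate analytic semigroups on $C_0(\R)$. Hence, in the supremum norm and for some $c_*>0$,
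\begin{equation}\label{eq:semigroups}
\|e^{\theta\cA}\|\le Ce^{-c_*\theta}\ \mbox{ on even functions},\qquad \|e^{\theta\Lr}\|\le Ce^{-3\theta/4}\ \mbox{ on odd functions orthogonal to }\omega'.
\end{equation}
Put $K(\theta)=\frac13\langle\omega,e^{\theta\cA}\omega^2\rangle$. The function $X=(\lambda-\cA)^{-1}\omega^2$ solves $(\lambda-\Lr)X=(1-\hat K)\omega^2$. Therefore $3\hat K=-(1-\hat K)\cR$, that is,
\begin{equation}\label{eq:Khat}
(1-\hat K(\lambda))(3-\cR(\lambda))=3 .
\end{equation}
Since $\cR$ has a pole at $\frac54$, we get $\hat K(\frac54)=1$. Moreover $\cR\ne3$ for $\re\lambda\ge0$, so \emph{every pair is stable at $(\mu_0,\nu_0)=(0,0)$}. As $\cR(\lambda)\to0$ for $|\lambda|\to\infty$, stability also holds when $\mu_0=0$ and all $\nu_0q_j^2$ lie below a universal positive constant.

\subsection{The free boundary problem}

If $\tau$ is fixed and $\nu$ is bounded, then $\mu=\cO(\eps^4)$ by~\eqref{eq:relations}. The reduced problem in this case is
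\begin{equation}\label{eq:FBP}
w_t=\cL w+1\ \ (x\ne P_j(t)),\qquad w(P_j(t),t)=0,\qquad\frac{dP_j}{dt}=\frac\tau6\left[w_x(P_j^+,t)^2-w_x(P_j^-,t)^2\right].
\end{equation}
A solution on $[0,T]$ is \emph{regular} if $P$ is a $C^1$ curve of configurations, $w$ is bounded and Lipschitz in $(x,t)$, $w_{xx}$ is bounded off the curves, and $p_j^+>p_j^-$. Its amplitudes are $q_j:=6/(p_j^+-p_j^-)$. By interpolation, $p_j^\pm$ and $q_j$ are then $C^{1/2}$ in $t$.

\begin{proposition}[\underline{Solutions of the free boundary problem}]\label{prop:fbp}
Let $\tau>0$ and let $P^0$ be a configuration. Let $w_0\ge0$ vanish at the $P_j^0$, be $W^{2,\infty}$ on each complementary interval, and have $p_j^+>p_j^-$.
\begin{enumerate}
\item[(i)] Problem~\eqref{eq:FBP} has a regular solution $(w^*,P^*)$ with these data. It continues as long as the velocities stay bounded and the gaps stay away from zero.
\item[(ii)] Let $w_0=w(\cdot;P^0)$ with $\mu=0$, and let $P^{\rm ode}$ solve~\eqref{eq:ODE} with $\mu=0$ and $P^{\rm ode}(0)=P^0$. Then, with $p_j^\pm$ evaluated at $t=0$,
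\begin{equation}\label{eq:memory}
P_j^*(t)-P_j^{\rm ode}(t)=\frac{2\tau^2}{27\sqrt\pi}\left[(p_j^+)^4-(p_j^-)^4\right]t^{3/2}+o(t^{3/2})\qquad(t\downarrow0).
\end{equation}
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{sec:fbpexistence}.

\subsection{Validity results}

Let $d\in(0,1]$ be a lower bound for the gaps of all configurations under consideration. Fix a smooth even cutoff $0\le\chi\le1$, equal to $1$ on $[-\frac d4,\frac d4]$ and supported in $[-\frac d3,\frac d3]$. The \emph{pulse positions} of a solution near an $N$-pulse pattern are defined by
\begin{equation}\label{eq:orth}
\int_\R\chi(\kappa\xi)\,v(P_j(t)+\kappa\xi,t)\,\omega'(\xi)\,d\xi=0\qquad(j=1,\dots,N).
\end{equation}

\begin{theorem}[\underline{Validity of the pulse location ODE}]\label{thm:ode}
Fix $\mu_0,\nu_0\ge0$, a compact set $\cP$ of configurations, and a branch defined for all $(P,\mu)$, $\mu\ge0$, within some distance of $\cP\times\{\mu_0\}$. If $\mu_0=\nu_0=0$, we also allow $\cP=\cP_{d'}$ for any $d'>0$. Suppose that $(P,q(P,\mu_0))$ is stable at $(\mu_0,\nu_0)$ for every $P\in\cP$. Then there are $\delta_0,\gamma_1,C>0$ with the following property. Let
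\[
\eps+\tau+|\mu-\mu_0|+|\nu-\nu_0|\le\delta_0,\qquad\gamma:=\gamma_1\min\{1,m\},
\]
and let the initial data have distance $\delta\le\delta_0$ to the quasi-steady pattern at some $P^0\in\cP$. Then the solution of~\eqref{eq:scaled} and its pulse positions exist until $\dist(P(t),\cP)$ reaches $\delta_0$, and for all time if it never does. They satisfy $|P(0)-P^0|\le C\kappa$ and
\begin{align}
\mathfrak d(t)&\le C\left(\delta e^{-\gamma t}+\eps^2+\tau\right),\label{eq:main1}\\
\Big|\frac{dP_j}{dt}-\tau c_j(P,\mu)\Big|&\le C\left(\delta e^{-\gamma t}+\eps^2+\tau\right)\big(\tau+\kappa me^{-mt/2}\big),\label{eq:main2}
\end{align}
where $\mathfrak d(t)$ is the distance to the quasi-steady pattern at $P(t)$. If the solution $P^{\rm ode}$ of~\eqref{eq:ODE} starting at $P^0$ stays in $\cP$ for $t\le T/\tau$, then for $\eps,\tau$ small depending on $T$,
\begin{equation}\label{eq:main3}
\sup_{0\le t\le T/\tau}|P(t)-P^{\rm ode}(t)|\le C_T(\eps^2+\tau).
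\end{equation}
\end{theorem}

The term $\kappa me^{-mt/2}$ describes an initial layer, during which the pulses move by a fraction of their width.

\begin{corollary}[\underline{Validity for all time}]\label{cor:global}
For every $N$ and $d'>0$ there is $\delta_1>0$ such that the following holds. If $\eps+\mu+\nu+\tau\le\delta_1$ and the initial data are within distance $\delta_1$ of the quasi-steady pattern of Lemma~\ref{lem:green}(iii) at some $P^0\in\cP_{d'}$, then the solution is global, the gaps are bounded from below, and \eqref{eq:main1}--\eqref{eq:main2} hold for all $t\ge0$.
\end{corollary}

\begin{theorem}[\underline{Necessity of the spectral condition}]\label{thm:necessity}
In the setting of Theorem~\ref{thm:ode}, suppose instead that $(P^0,q(P^0,\mu_0))$ is unstable for some $P^0\in\cP$. Then there are no constants $\delta_0,\gamma_1,C$ for which~\eqref{eq:main1} holds.
\end{theorem}

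\begin{theorem}[\underline{Validity of the free boundary problem}]\label{thm:fbp}
Fix $\tau>0$, $\nu_0\ge0$, and a regular solution $(w^*,P^*)$ of~\eqref{eq:FBP} on $[0,T]$ with amplitudes $q^*$. Suppose that $(P^*(t),q^*(t))$ is stable at $(0,\nu_0)$ for all $t$; this is automatic for small $\nu_0$. Then there are $\delta_0,C>0$ such that the following holds. If $\eps+|\nu-\nu_0|\le\delta_0$ and the initial data have distance $\delta\le\delta_0$ to $(w^*,P^*,q^*)|_{t=0}$, then the solution and its pulse positions exist on $[0,T]$ and satisfy
\[
|P-P^*|+\|u-w^*\|_\infty+\max_j\Big|\frac{u(P_j)}\mu-q_j^*\Big|+\Big\|v-\sum_j\frac{\omega_j}{q^*_j}\Big\|_\Theta\le C(\delta+\eps^2).
\]
\end{theorem}

Taking $\nu_0=0$ shows that regular solutions are unique. Together with~\eqref{eq:memory}, the theorem also gives the following.

\begin{corollary}[\underline{Sharpness of $\tau\ll1$}]\label{cor:sharp}
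Fix $\tau>0$ and a configuration $P^0$ that is not a fixed point of~\eqref{eq:ODE} for $\mu=0$. Let $\eps\to0$, with $\nu\to\nu_0$ as in Theorem~\ref{thm:fbp} and with data whose distance to $(w(\cdot;P^0),P^0,q(P^0,0))$ tends to zero. Then the pulse positions converge on some interval $[0,T]$, and their limit does not solve~\eqref{eq:ODE}.
\end{corollary}

\begin{remark}[\underline{The weakly damped regime}]\label{rem:alpha}
With the Gray--Scott nonlinearity, the system of~\cite{BDKP} reads
\[
U_\theta=\epsilon^{-2}U_{\xi\xi}-\epsilon^\alpha\tilde\mu U-\epsilon^{-1}UV^2+\epsilon^{\alpha/2}\rho,\qquad V_\theta=V_{\xi\xi}-V+UV^2 .
\]
For $\rho>0$ this is~\eqref{eq:scaled} with $f=g=0$, $\xi=x/\kappa$, $\theta=mt$, $U=\sqrt\nu\,u/\mu$, $V=v/\sqrt\nu$, and
\[
m=\epsilon^{-\alpha}/\tilde\mu,\qquad\nu=\tilde\mu/\rho^2,\qquad\eps^2=\epsilon/\nu,\qquad\tau=\rho^2\tilde\mu^{-3/2}\epsilon^{2-\alpha/2}.
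\]
So, for NLEP stable patterns, Theorem~\ref{thm:ode} justifies the ODE for $0<\alpha<4$, and Corollary~\ref{cor:sharp} shows that it fails at $\alpha=4$. Our results do not contain those of~\cite{BDKP}, which use a different norm and allow other powers and shorter gaps.
\end{remark}

\section{Stability analysis of evolving pulses}\label{sec:estimates}

In this section $M\ge1$ is fixed, $\mu,\nu,\tau\le M$, and $\eps$ is small. Constants may depend on $f,g,N,d,M$, but not otherwise on the parameters, and never on the length of the time interval. Note that $\kappa\le M\eps^2$ and $\kappa\ll\mu$. Linear parabolic equations are understood in the mild sense. For a function $y(t)\ge0$ and a rate $\gamma\ge0$ we write
\[
\fm{y}(t)=\sup_{0\le t'\le t}e^{-\gamma(t-t')}y(t').
\]

We say that a solution $(u,v)$ is \emph{tracked} by $(w,P,q)$ on $[0,T_1]$ if the following hold.
\begin{itemize}
\item $P$ is a $C^1$ curve in $\cP_d$ that satisfies~\eqref{eq:orth}.
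\item The $q_j$ are Lipschitz, with $1/M\le q_j\le M$ and $|q_j'|\le M(|P'|+\eps^2m)$.
\item $w$ is Lipschitz in $(x,t)$, with $|w|+|w_x|+|w_{xx}|\le M$ off the pulses, $w(P_j,t)=\mu q_j$ and $|p_j^+-p_j^--6/q_j|\le M\eps^2$.
\end{itemize}
Here $p_j^\pm$ and $c_j$ are computed from $w$ as in~\eqref{eq:ODE}. The errors are
\[
\varphi=u-J_\kappa*w,\qquad\psi=v-\sum_j\frac{\omega_j}{q_j},\qquad E=|\varphi|_P+\|\psi\|_\Theta+\eps^2,\qquad|\varphi|_P:=\|\varphi\|_{C^1}+\max_j\frac{|\varphi(P_j)|}\mu .
\]
The function $E(t)$ is continuous. Since $(J_\kappa*w)(P_j)=\mu q_j+\cO(\kappa)$, it is comparable to $\mathfrak d+\eps^2$.

\subsection{The fast field}

Let $\theta=mt$ and $s_j=P_j'/(\kappa m)$. Near the $j$-th pulse we use
\[
\cU=\frac{u(P_j+\kappa\xi,t)}\mu,\qquad\cV=\chi(\kappa\xi)v(P_j+\kappa\xi,t),\qquad\psi_j=\cV-\frac\omega{q_j}.
\]
Superscripts $e$ and $o$ denote even and odd parts in $\xi$. We also introduce the potential
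\[
W=\frac1{\mu\kappa}\sum_j\frac{\omega_j^2}{q_j^2}.
\]

\begin{lemma}[\underline{Velocity law and error equations}]\label{lem:fast}
There is $\eta>0$ such that a tracked solution with $E\le\eta$ satisfies
\begin{gather}
\|\psi_j^o(t)\|_\infty\le C\big(\eps^2+\|\psi_j^o(0)\|_\infty e^{-mt/2}\big),\qquad |s_j|\le C(\eps^2+E^2),\label{eq:odd}\\
|P_j'-\tau c_j|\le CE(t)\big(\tau+\kappa me^{-mt/2}\big),\qquad |q_j'|\le C\eps^2m,\label{eq:velocity}\\
\partial_\theta\psi_j^e=\Lr\psi_j^e+\frac{\varphi(P_j)}{\mu q_j^2}\,\omega^2+\cO(\eps^2+E^2),\label{eq:even}\\
\frac{uv^2}\mu-\sum_j\frac{\omega_j^2}{q_j}=\kappa W\varphi+2\sum_j\omega_j\psi_j(\xi_j)+\cO\big((\eps^2+E^2)\Theta\big).\label{eq:reaction}
\end{gather}
\end{lemma}

\begin{proof}
Put $\bar p=\frac12(p_j^++p_j^-)$. For all $y\in\R$,
\[
w(P_j+y)=\mu q_j+\bar py+\tfrac12(p_j^+-p_j^-)|y|+\cO(y^2).
\]
The kernel $J_\kappa$ is even and has mass one, and $\kappa/\mu=\eps^2$. Hence
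\begin{equation}\label{eq:Uexp}
\cU=q_j+\frac{\varphi(P_j)}\mu+\cO\big(\eps^2(1+|\xi|)\big),\qquad\cU^o=\eps^2\bar p\,\xi+\cO\big(\eps^2E(1+\xi^2)\big).
\end{equation}
Where $\xi_*=|\xi_j|$, the other pulses are $\cO(e^{-c/\kappa}\Theta)$. It follows that $|\psi_j|+|\partial_\xi\psi_j|\le CEe^{-|\xi|/2}$. By~\eqref{eq:scaled},
\begin{equation}\label{eq:V}
\cV_\theta=\cV_{\xi\xi}-\cV+\cU\cV^2+s_j\cV_\xi+r_\chi .
\end{equation}
The cutoff error $r_\chi=-2\kappa\chi'v_\xi-\kappa^2\chi''v-s_j\kappa\chi'v+\chi(1-\chi)\cU v^2$ is $\cO((1+|s_j|)e^{-c/\kappa})$.

We have $(\cU\cV^2)^o=2\cU^e\cV^e\cV^o+\cU^o((\cV^e)^2+(\cV^o)^2)$. So the odd part of~\eqref{eq:V} is
\begin{equation}\label{eq:oddeq}
\partial_\theta\psi_j^o=\Lr\psi_j^o+\frac{s_j}{q_j}\omega'+\frac{\eps^2\bar p}{q_j^2}\xi\omega^2+\cO\big(E(\eps^2+|s_j|+\|\psi_j^o\|_\infty)\big).
\end{equation}
By~\eqref{eq:orth}, $\langle\psi_j^o,\omega'\rangle=0$. We pair~\eqref{eq:oddeq} with $\omega'$ and use~\eqref{eq:integrals} and $2\bar p/q_j=c_j+\cO(\eps^2)$. For small $\eta$ this gives
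\begin{equation}\label{eq:s}
|s_j-\eps^2c_j|\le CE\big(\eps^2+\|\psi_j^o\|_\infty\big).
\end{equation}
Thus $\partial_\theta\psi_j^o=\Lr\psi_j^o+\cO(\eps^2+\eta\|\psi_j^o\|_\infty)$. Now~\eqref{eq:odd} follows from~\eqref{eq:semigroups}, Gronwall's inequality and~\eqref{eq:s}. Multiplying~\eqref{eq:s} by $\kappa m$ gives the first bound in~\eqref{eq:velocity}. The second follows because $\tau+\kappa m\le C\eps^2m$.

Inserting $\cV=\omega/q_j+\psi_j$ and~\eqref{eq:Uexp} in the even part of~\eqref{eq:V} gives~\eqref{eq:even}. The same expansion of $uv^2/\mu$ on the set where $\xi_*=|\xi_j|$ gives~\eqref{eq:reaction}. Indeed, on that set $\varphi(x)/\mu=\varphi(P_j)/\mu+\cO(\eps^2\xi_*)$ and $\psi=\psi_j(\xi_j)+\cO(e^{-c/\kappa})$.
\end{proof}

We call $(P,q)$ a \emph{slow path} if
\[
P\in\cP_d,\qquad 1/M\le q_j\le M,\qquad|P_j'|\le M\big(\tau+\kappa me^{-mt/2}\big),\qquad|q_j'|\le M\eps^2m .
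\]
By Lemma~\ref{lem:fast}, a tracked solution with $E\le\eta$ defines a slow path, for a larger $M$. The next two lemmas concern linear equations along an arbitrary slow path.

\subsection{The slow field}

The potential $W$ has mass of order $1/\mu$ at each pulse. It makes $\varphi(P_j)$ smaller than $\varphi_x$ by a factor $\mu$, even though the pulses move.

\begin{lemma}[\underline{Moving sinks}]\label{lem:slow}
Let $(P,q)$ be a slow path, let $0\le\gamma\le\gamma_0$, and let
\[
\varphi_t=(\cL-W)\varphi+F+\kappa^{-1}H,\qquad |H|_\Theta:=\sup_x|H|/\Theta .
\]
There are $k_0$ and $C$ such that the following hold for small $\eps$.
\begin{enumerate}
\item[(a)] $|\varphi(t)|_P\le C\big(e^{-\gamma t}|\varphi(0)|_P+\fm{\|F\|_\infty+|H|_\Theta}(t)\big)$. If $\varphi(0)=0$ and $F=0$, then also $\|\varphi(t)\|_\infty\le C\mu\fm{|H|_\Theta}(t)$.
\item[(b)] If $\varphi(0)=0$, $H=0$ and $|F|\le\kappa me^{-mt/2}$, then $|\varphi(t)|_P\le C\eps^2$.
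\item[(c)] If $\varphi(0)=0$, $H=0$ and $|F|\le e^{k^2t}$ with $k_0\le k\le1/\kappa$, then $|\varphi(t)|_P\le Ck^{-1}e^{k^2t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde P_j(0)=P_j(0)$, and let $\tilde P_j'$ be $P_j'$ truncated at $\pm M\tau$. Then $|\tilde P_j'|\le M^2$ and $|\tilde P_j-P_j|\le2M\kappa$. With $\tilde\xi_j=(x-\tilde P_j)/\kappa$, the weight $\Theta$ is comparable to $\sum_je^{-|\tilde\xi_j|/2}$, and $\omega_j$ is comparable to $\omega(\tilde\xi_j)$. Put $\cD=\partial_t-\cL+W$, and note that $(\cD-\gamma_0)u_b\ge\frac12$.

\emph{Step 1: a barrier for $H$.} The function $e^{-|\xi|/2}-\frac23\omega^2$ is even and has integral zero. So it equals $-b''$ for some $b$ with $|b|+|b'|\le Ce^{-|\xi|/2}$. Let $B=A\mu u_b+\kappa\sum_jb(\tilde\xi_j)$ with $A\ge1$. Since $\kappa\ll\mu$, we have $B\ge\frac12A\mu u_b$. Therefore
\[
(\cD-\gamma_0)B\ge\frac1\kappa\sum_j\Big[(1-C\kappa)e^{-|\tilde\xi_j|/2}+\big(cA-\tfrac23\big)\omega(\tilde\xi_j)^2\Big].
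\]
Fix $A$ large. A constant multiple $B_0$ of $B$ then satisfies
\[
(\cD-\gamma_0)B_0\ge\kappa^{-1}\Theta,\qquad c\mu\le B_0\le C\mu .
\]

\emph{Step 2: a barrier for $F$.} Define a smoothed distance to the pulses by
\[
\varrho=1+\sum_j\chi(x-\tilde P_j)\big(\kappa\ln\cosh\tilde\xi_j-1\big)\ge0 .
\]
Then $\mu+\varrho$ is comparable to $\mu+\min\{1,\kappa\xi_*\}$. Also $|\varrho_t|+|\varrho_x|\le C$ and $\varrho_{xx}\le C+C\kappa^{-1}\Theta$. Where $|x-\tilde P_j|\le d/4$ we have $1-\varrho_x^2=\sech^2\tilde\xi_j\le C\Theta$, and elsewhere $\varrho\ge c$. Hence $b_k=k^{-2}(1-e^{-k\varrho})$ satisfies
\[
(\cD+k^2)b_k\ge1-e^{-k\varrho}(1-\varrho_x^2)-\frac{e^{-k\varrho}\varrho_{xx}}k-\frac Ck\ge\frac12-\frac{C\Theta}{k\kappa}
\]
for $k_0\le k\le1/\kappa$, if $k_0$ is large. With $B_k=2b_k+2Ck^{-1}B_0$ we obtain
\[
(\cD+k^2)B_k\ge1,\qquad 0\le B_k\le Ck^{-1}(\mu+\varrho),\qquad B_{k_0}\ge c(\mu+\varrho).
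\]

\emph{Step 3: pointwise bounds.} Fix a final time $t$. In cases (a), (b) and (c), respectively, let $\lambda=-\gamma,\ 0,\ k^2$ and
\[
Q=|\varphi(0)|_P+e^{\gamma t}\fm{\|F\|_\infty+|H|_\Theta}(t),\qquad Q=\eps^2,\qquad Q=1/k .
\]
Let $\bar\varphi,\bar F,\bar H$ be $\varphi,F,H$ multiplied by $e^{-\lambda t'}$. Then $(\cD+\lambda)\bar\varphi=\bar F+\kappa^{-1}\bar H$. We claim that on $[0,t]$
\begin{equation}\label{eq:pointwise}
|\bar\varphi|\le CQ(\mu+\varrho).
\end{equation}
In case (a), comparison with $CQ(u_b+B_0)$ gives $|\bar\varphi|\le CQ$. Thus $(\cD+k_0^2)\bar\varphi=\cO(Q)+\kappa^{-1}\bar H$, and comparison with $CQ(B_{k_0}+B_0)$ gives~\eqref{eq:pointwise}. Comparison with a multiple of $B_0$ alone gives the second assertion of (a). In case (b) we compare with $C\kappa(1-e^{-mt'/2})u_b$ and use $\kappa=\eps^2\mu$. In case (c) we compare with $B_k$.

\emph{Step 4: the gradient.} By~\eqref{eq:pointwise}, only $\bar\varphi_x$ remains to be estimated, and $|W\bar\varphi|\le CQ\kappa^{-1}\Theta$. Let $l^2=\lambda+\gamma_0+4\|f\|_\infty^2+M^4+1$. Then
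\[
\bar\varphi_{t}=\bar\varphi_{xx}-l^2\bar\varphi+f\bar\varphi_x+\bar F+\cO(Q)+\cO(Q\kappa^{-1}\Theta).
\]
We apply Duhamel's formula with the heat kernel $\Gamma_0$, for which $\int_0^\infty e^{-l^2r}\|\partial_x\Gamma_0(r)\|_{L^1}dr=1/l$. The term $f\bar\varphi_x$ is absorbed on the left. The initial value and the term $\cO(Q)$ contribute at most $CQ$, and so does $\bar F$ in cases (a) and (c). In case (b), $\bar F$ contributes at most
\[
C\int_0^t(t-t')^{-1/2}\kappa me^{-mt'/2}dt'\le C\kappa\sqrt m=C\eps^2\nu .
\]
In the last term we substitute $y=\tilde P_j(t-r)+\kappa\xi$. Since $\int e^{-|\xi|/2}d\xi<\infty$, it suffices to bound $\int_0^\infty e^{-l^2r}|\partial_x\Gamma_0(r,X+Y(r))|\,dr$ for $X\in\R$ and $|Y(r)|\le M^2r$. As $(X+Y)^2\ge\frac12X^2-Y^2$, this integral is at most
\[
C\int_0^\infty e^{-r}r^{-3/2}\big(|X|+M^2r\big)e^{-X^2/(8r)}dr\le C.\qedhere
\]
\end{proof}

\subsection{The coupled linear problem}

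Fix $\mu_0,\nu_0\ge0$ and a compact set $\cS$ of pairs that are stable at $(\mu_0,\nu_0)$. If $\mu_0=\nu_0=0$, the set $\cS$ may be arbitrary. From now on constants also depend on these data. We consider paths with
\begin{equation}\label{eq:near}
\eps+|\mu-\mu_0|+|\nu-\nu_0|+\sup_t\dist\big((P(t),q(t)),\cS\big)\le\eta .
\end{equation}

\begin{lemma}[\underline{Uniform linear stability}]\label{lem:linear}
There are $\eta,C>0$ and $0<\gamma_1\le\min\{\gamma_0,\frac12\}$ such that the following holds with $\gamma=\gamma_1\min\{1,m\}$. Let $(P,q)$ be a slow path with~\eqref{eq:near}. Let $\Psi_j$ and $r_j$ be even functions in $C_0(\R)$, and suppose that
\begin{equation}\label{eq:linear}
\varphi_t=(\cL-W)\varphi-\frac2\kappa\sum_j\omega_j\Psi_j(\xi_j),\quad\varphi(0)=0,\qquad
\frac1m\partial_t\Psi_j=\Lr\Psi_j+\frac{\varphi(P_j)}{\mu q_j^2}\omega^2+r_j .
\end{equation}
Then $\|\Psi(t)\|_\infty\le C\big(e^{-\gamma t}\|\Psi(0)\|_\infty+\fm{\|r\|_\infty}(t)\big)$.
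\end{lemma}

\begin{proof}
Put $z=\varphi/\mu$ and $z_j=z(P_j(t),t)$. The change in the strength of the $j$-th sink is
\begin{equation}\label{eq:sigma}
\sigma_j=\frac{6z_j}{q_j^2}+2\langle\omega,\Psi_j\rangle .
\end{equation}
In terms of $\sigma_j$, the equation for $\Psi_j$ contains the stable operator $\cA$:
\begin{equation}\label{eq:PsiA}
\partial_\theta\Psi_j=\cA\Psi_j+\tfrac16\sigma_j\omega^2+r_j .
\end{equation}

Suppose the lemma fails with $\eta=\gamma_1=1/n$ and $C=n$ for every large $n$. Take a time at which the estimate fails, and let $t_n$ maximize $e^{\gamma t}\|\Psi(t)\|_\infty$ up to that time. Normalize so that $\|\Psi(t_n)\|_\infty=1$, and now let $\theta=m(t-t_n)$. Since $\gamma\le m/n$, for $-mt_n\le\theta\le0$ we have
\[
\|\Psi\|_\infty\le e^{|\theta|/n},\qquad\|r\|_\infty\le n^{-1}e^{|\theta|/n},\qquad\|\Psi|_{t=0}\|_\infty\le n^{-1}e^{mt_n/n}.
\]
By Lemma~\ref{lem:slow}(a),
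\begin{equation}\label{eq:zbounds}
\|z\|_\infty+\mu\|z_x\|_\infty+|\sigma|\le Ce^{|\theta|/n}.
\end{equation}
We extend $z$, $\Psi$ and $\sigma$ by zero to $t<0$. The equation for $z$ remains valid, because $z|_{t=0}=0$.

\emph{Step 1: the limit in the fast field.} Along a slow path,
\[
|P(t)-P(t_n)|\le C\kappa(1+|\theta|),\qquad|q(t)-q(t_n)|\le C\eps^2|\theta| .
\]
We pass to a subsequence and denote limits by the same letters. Then $q(t_n)\to q$, and $\sigma_j$ and $z_j$ converge weak-$*$ on compact intervals to bounded functions on $(-\infty,0]$. Duhamel's formula for~\eqref{eq:PsiA} and~\eqref{eq:semigroups} show that, for each $\theta$,
\[
\Psi_j(\theta)\longrightarrow\frac16\int_0^\infty e^{\theta'\cA}\omega^2\,\sigma_j(\theta-\theta')\,d\theta' .
\]
The convergence is in norm, because the kernel can be approximated by step functions in an exponentially weighted $L^1$ norm. Taking $\theta=0$ shows that the limit $\sigma$ is not zero. Moreover~\eqref{eq:sigma} becomes
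\begin{equation}\label{eq:innerlimit}
z_j=\frac{q_j^2}6(\sigma_j-K*\sigma_j).
\end{equation}

\emph{Step 2: the limit in the slow field.} Let $\ell=(1+m)^{-1/2}$ and $\beta=\mu/\ell=\sqrt{\mu^2+\nu^2}$. In the variable $y=(x-P_j(t_n))/\ell$,
\begin{equation}\label{eq:zoom}
\beta\left(m\ell^2z_\theta-z_{yy}-\ell fz_y-\ell^2(g-1)z\right)=-\frac\ell\kappa\sum_i\Big(\frac{\omega_i^2z}{q_i^2}+2\omega_i\Psi_i\Big).
\end{equation}
The $i$-th term on the right has width $\kappa/\ell=\eps^2\beta\to0$, and it moves by $o(1)$ on compact $\theta$-intervals. By~\eqref{eq:zbounds} its integral in $y$ is $-\sigma_i+\cO(\eps^2e^{|\theta|/n})$. So it converges, as a distribution, to a point source of strength $-\sigma_i$. If $\beta\not\to0$, then $z$ is uniformly Lipschitz in $y$ on compact $\theta$-intervals. Its weak-$*$ limit is then bounded and Lipschitz in $y$, and has the traces $z_i$ at the pulses.

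\emph{Step 3: the limit vanishes.} We show that $\sigma=0$ in each of three cases, which contradicts Step 1.

\emph{Case $\mu_0=\nu_0=0$.} Here $\beta\to0$. Testing~\eqref{eq:zoom} with functions supported in $|y|<d/2$ gives $\sigma_j=0$.

\emph{Case $\mu_0=0<\nu_0$.} Here $m\to\infty$, and the limit of~\eqref{eq:zoom} is the heat equation $z_\theta=z_{yy}$ for $y\neq0$, with a jump $\sigma_j/\nu_0$ of $z_y$ at $y=0$. We may replace $z$ by its even part. Put $b=3/(\nu_0q_j^2)$ and $Y=-\frac16q_j^2K*\sigma_j$. By~\eqref{eq:innerlimit}, $z_y-bz$ is a bounded solution of the heat equation in $y>0$, $\theta<0$, with boundary value $-bY$. It is therefore given by the Poisson formula. Since $z_j=-\int_0^\infty e^{-by}(z_y-bz)\,dy$, we find
\[
z_j=\rho_b*Y,\qquad\rho_b(\theta)=\int_0^\infty be^{-by}\frac{ye^{-y^2/(4\theta)}}{\sqrt{4\pi\theta^3}}\,dy,\qquad\hat\rho_b(\lambda)=\frac b{b+\sqrt\lambda}.
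\]
The kernel $\rho_b$ is a probability density. Substitution in~\eqref{eq:innerlimit} gives $\sigma_j-K*\sigma_j+\rho_b*K*\sigma_j=0$. By~\eqref{eq:Khat}, the symbol of this equation is
\[
\frac{b+\sqrt\lambda\,(1-\hat K)}{b+\sqrt\lambda}=\frac b{b+\sqrt\lambda}\cdot\frac{\nu_0q_j^2\sqrt\lambda+3-\cR(\lambda)}{3-\cR(\lambda)} .
\]
It has no zero with $\re\lambda\ge0$, by stability and because $\hat K(\frac54)=1$. The Paley--Wiener theorem gives $\sigma_j=0$.

\emph{Case $\mu_0>0$.} Here $m\to m_0<\infty$, and we may assume that $P(t_n)\to P$ with $(P,q)\in\cS$. In the variable $x$ the limit equation is $\mu_0(m_0z_\theta-\cL z)=-\sum_j\sigma_j\delta_{P_j}$. As $e^{t\cL}$ decays on $L^\infty$, it has only one bounded solution, and
\[
z_i(\theta)=-\frac1{\mu_0}\sum_j\int_0^\infty\Gamma(t,P_i,P_j)\,\sigma_j(\theta-m_0t)\,dt .
\]
This also holds for $m_0=0$. Together with~\eqref{eq:innerlimit} it gives an equation $\Lambda_0\sigma+B*\sigma=0$ with $B\in L^1(0,\infty)$. The matrix $\Lambda_0$ is $\frac16\mu_0\diag(q_j^2)$, plus $\mathbf G_0$ if $m_0=0$, so it is invertible by Lemma~\ref{lem:green}(i). The symbol is
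\[
\frac{\mu_0}6(1-\hat K)\diag(q_j^2)+\mathbf G_{m_0\lambda}=\frac{\cN(\lambda)}{6-2\cR(\lambda)} .
\]
It is invertible for $\re\lambda\ge0$, by stability if $\lambda\ne\frac54$ and by Lemma~\ref{lem:green}(i) if $\lambda=\frac54$. The Paley--Wiener theorem again gives $\sigma=0$.
\end{proof}

\subsection{The nonlinear estimate}

For a tracked solution let $F=w_t-\cL w-1$, computed off the pulses. Let $\varphi^F$ solve
\[
\varphi^F_t=(\cL-W)\varphi^F-J_\kappa*F,\qquad\varphi^F(0)=0 .
\]

\begin{proposition}[\underline{A priori estimate}]\label{prop:apriori}
There are $\eta,C>0$ such that every tracked solution with $E\le\eta$ and~\eqref{eq:near} on $[0,T_1]$ satisfies, with $\gamma$ as in Lemma~\ref{lem:linear},
\[
E(t)\le C\big(e^{-\gamma t}E(0)+\eps^2+\fm{|\varphi^F|_P}(t)\big)\qquad(0\le t\le T_1).
\]
\end{proposition}

\begin{proof}
As distributions, $w_t=\cL w+1+F-\sum_j(p_j^+-p_j^-)\delta_{P_j}$. Convolution with $J_\kappa$ turns $\delta_{P_j}$ into $\omega_j^2/(6\kappa)$. By (H1), $J_\kappa*\cL w=\cL(J_\kappa*w)+\cO(\kappa)$. Subtracting from~\eqref{eq:scaled} and using~\eqref{eq:reaction}, we get
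\[
\varphi_t=(\cL-W)\varphi-J_\kappa*F-\frac2\kappa\sum_j\omega_j\psi_j^e+\cO(\kappa)+\frac H\kappa,\qquad|H|_\Theta\le C\big(\eps^2+E^2+\max_j\|\psi_j^o\|_\infty\big).
\]
Split $\varphi=\varphi^F+\varphi^1+\varphi^2$. The part $\varphi^1$ carries the initial value and the sources $\cO(\kappa)+H/\kappa$. The part $\varphi^2$ carries the source containing $\psi_j^e$. Put
\[
Q(t)=e^{-\gamma t}E(0)+\eps^2+\fm{E^2}(t)+\fm{|\varphi^F|_P}(t).
\]
Since $e^{\gamma t}Q$ is nondecreasing, $\fm Q=Q$. By~\eqref{eq:odd} and Lemma~\ref{lem:slow}(a), $|\varphi^1|_P\le CQ$. By~\eqref{eq:even}, the pair $(\varphi^2,\psi^e)$ solves~\eqref{eq:linear} with
\begin{equation}\label{eq:r}
\|r\|_\infty\le C\big(\eps^2+E^2+|\varphi^1|_P+|\varphi^F|_P\big)\le CQ .
\end{equation}
Lemma~\ref{lem:linear} gives $\|\psi_j^e\|_\infty\le CQ$, and Lemma~\ref{lem:slow}(a) then gives $|\varphi^2|_P\le CQ$.

It remains to recover the weight. In the variables $X=x/\kappa$ and $\theta=mt$,
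\[
\psi_\theta=\psi_{XX}-\psi+\Big(\frac{uv^2}\mu-\sum_j\frac{\omega_j^2}{q_j}\Big)+\sum_j\Big(\frac{s_j\omega'(\xi_j)}{q_j}+\frac{q_j'\omega_j}{mq_j^2}\Big)=\psi_{XX}-\psi+\cO(Q\Theta),
\]
by Lemma~\ref{lem:fast} and the bounds just proved. For small $\eta$ we have $|s_j|\le\frac14$, so that
\[
\Theta(X',\theta')\le\Theta(X,\theta)\,e^{|X-X'|/2+|\theta-\theta'|/8}.
\]
Moreover $\int(\Gamma_0+|\partial_X\Gamma_0|)(r,X)\,e^{|X|/2}dX\le C(1+r^{-1/2})e^{r/4}$. Since $\gamma\le m/2$, Duhamel's formula yields
\[
\|\psi\|_\Theta\le Ce^{-5\theta/8}E(0)+C\int_0^\theta(1+r^{-1/2})e^{-5r/8}Q(t-r/m)\,dr\le CQ(t).
\]
Hence $E\le CQ$, and so $\fm E\le CQ$. Finally $\fm{E^2}\le\eta\fm E$, and this term is absorbed for small $\eta$.
\end{proof}

\section{Movement of pulses: proof of the validity results}\label{sec:proofs}

We first note how the positions are obtained. Suppose $(u,v)$ has small distance $\delta$ to a pattern $(w,P^0,q)$. The left-hand side of~\eqref{eq:orth} is $\cO(\delta+\eps^2)$ at $P_j^0$, and its derivative with respect to $P_j/\kappa$ is close to $6/(5q_j)$. So~\eqref{eq:orth} has a locally unique solution $P_j=P_j^0+\cO(\kappa(\delta+\eps^2))$. By the implicit function theorem it continues as a $C^1$ curve while $E$ is small. Changing $w$ by $\cO(\kappa(\delta+\eps^2))$ in $L^\infty$ changes $J_\kappa*w$ by $\cO(\delta+\eps^2)$ in $C^1$. In both constructions below we therefore have $E(0)\le C(\delta+\eps^2)$.

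\subsection{The pulse location ODE (Proof of Theorem~\ref{thm:ode} and Corollary~\ref{cor:global})}

\begin{proof}[Proof of Theorem~\ref{thm:ode}]
We track the solution by $q(t)=q(P(t),\mu)$ and $w(x,t)=w(x;P(t))$, and take $\cS=\{(P,q(P,\mu_0)):P\in\cP\}$. For small $\delta_0$, condition~\eqref{eq:near} holds while $\dist(P,\cP)\le\delta_0$. As long as also $E\le\eta$, \eqref{eq:velocity} gives
\[
|F|=|\partial_Pw\cdot P'|\le C\tau+C\kappa me^{-mt/2}.
\]
Splitting $F$ accordingly, Lemma~\ref{lem:slow}(a) and (b) give $|\varphi^F|_P\le C(\tau+\eps^2)$. By Proposition~\ref{prop:apriori},
\[
E(t)\le C(\delta e^{-\gamma t}+\eps^2+\tau),
\]
which is less than $\eta/2$ for small $\delta_0$. By continuity $E$ never reaches $\eta$, so the solution and its positions continue. This proves~\eqref{eq:main1}, and~\eqref{eq:main2} follows from~\eqref{eq:velocity}.

The integral of the right-hand side of~\eqref{eq:main2} over $[0,T/\tau]$ is at most $C(\tau/\gamma+\kappa+T(\eps^2+\tau))$. Here $\tau/\gamma\le C(\tau+\eps^4\mu)$. Since $c_j$ is Lipschitz, Gronwall's inequality gives~\eqref{eq:main3}. It also shows that $\dist(P,\cP)$ stays below $\delta_0$ on this interval.
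\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
Let $d_j=6^{-j}\min\{d',l_0\}$. We apply Theorem~\ref{thm:ode} with $\mu_0=\nu_0=0$ and $\cP=\cP_{d_N}$. Removing from $P'$ the initial layer in~\eqref{eq:main2}, we obtain a curve $\tilde P$ with
\[
\tilde P(0)=P^0,\qquad|\tilde P-P|\le C\kappa,\qquad\tilde P_j'=\tau\big(c_j(\tilde P,0)+\cO(\delta_1)\big).
\]
The region $\Omega=\{P_{j+1}-P_j\ge d_j,\ 1\le j<N\}$ contains $P^0$. Consider a point of $\Omega$ where the $j$-th gap equals $d_j$. By Lemma~\ref{lem:green}(ii), $|p_j^+|,|p_{j+1}^-|\le d_j$ and $|p_j^-|\ge d_{j-1}/3=2d_j$. Hence
\[
c_{j+1}-c_j\ge\tfrac16\left[(p_j^-)^2-(p_j^+)^2-(p_{j+1}^-)^2\right]\ge\tfrac13d_j^2 .
\]
For small $\delta_1$ the curve $\tilde P$ therefore cannot leave $\Omega$. So $P(t)\in\cP_{d_N}$ for all time.
\end{proof}

\subsection{Unstable configurations (Proof of Theorem~\ref{thm:necessity})}

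Let $\det\cN(\lambda)=0$ with $\re\lambda>0$; in particular $(\mu_0,\nu_0)\ne(0,0)$. Suppose that~\eqref{eq:main1} holds. Choose a sequence of parameters and of numbers $\delta$ with
\[
(\mu,\nu)\to(\mu_0,\nu_0),\qquad\delta\to0,\qquad\eps^2+\tau=o(\delta).
\]
Fix an index $i$ and an even $\Psi^0\in C_c^\infty(\R)$. At $P^0$ take the data $u=J_\kappa*w$ and $v=\sum_j\omega_j/q_j+\delta\Psi^0(\xi_i)$. They satisfy~\eqref{eq:orth} up to an exponentially small error, so $|\varphi(0)|_P+\|\psi_j^o(0)\|_\infty=\cO(\eps^2)$.

By~\eqref{eq:main1} and~\eqref{eq:velocity}, $E\le C\delta$ on intervals of $\theta=mt$ whose length tends to infinity. Lemmas~\ref{lem:fast} and~\ref{lem:slow} do not use stability. In the proof of Proposition~\ref{prop:apriori} they now give $|\varphi^F|_P+|\varphi^1|_P=\cO(\eps^2+\tau+\delta^2)=o(\delta)$. By the first inequality in~\eqref{eq:r}, $(\varphi^2,\psi^e)/\delta$ is a uniformly bounded solution of~\eqref{eq:linear} with $r\to0$.

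Steps 1 and 2 of the proof of Lemma~\ref{lem:linear} apply with $t_n=0$ and $\theta\ge0$. They give bounded limits $z$ and $\sigma$ that vanish for $\theta<0$. The initial value now contributes to~\eqref{eq:innerlimit}, whose Laplace transform at $\lambda$ becomes
\[
\frac{6\hat z_j}{q_j^2}=(1-\hat K)\hat\sigma_j-2\delta_{ij}\langle\omega,(\lambda-\cA)^{-1}\Psi^0\rangle .
\]
The slow equation gives $\hat z=-\mu_0^{-1}\mathbf G_{m_0\lambda}\hat\sigma$ if $\mu_0>0$, and $\hat z=-\hat\sigma/(2\nu_0\sqrt\lambda)$ if $\mu_0=0$. Since $(\lambda-\cA)^{-1}$ has dense range, we can choose $\Psi^0$ so that the pairing above is not zero. By~\eqref{eq:Khat}, $\cN(\lambda)\hat\sigma$ is then a nonzero multiple of the $i$-th unit vector. As $i$ was arbitrary, $\cN(\lambda)$ is onto. This is a contradiction.\qed

\subsection{The travelling wave scaling (Proof of Theorem~\ref{thm:fbp})}

Here $\mu\le C\eps^4$ and $m=\tau/(\eps^4\mu)\ge c\,\eps^{-8}$. Extend $q^*$ by a constant beyond $T$, and let $q_j(t)$ be the mean of $q_j^*$ over $[t,t+\eps^4]$. Since $q^*\in C^{1/2}$,
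\[
|q-q^*|\le C\eps^2,\qquad|q'|\le C\eps^{-2}\le C\eps^2m,\qquad\mu|q'|\le C\eps^2 .
\]
Let $\Delta=P-P^*$. We move the corners of $w^*$ to the actual pulse positions by setting
\[
w(x,t)=w^*\Big(x-\sum_j\chi(x-P_j)\Delta_j,\ t\Big)+\mu\sum_jq_j\chi(x-P_j).
\]
While $\Delta$ is small, $(w,P,q)$ tracks the solution, and~\eqref{eq:near} holds for $\cS=\{(P^*(t),q^*(t)):0\le t\le T\}$. The slopes $p_j^\pm$ of $w$ are those of $w^*$, so $\tau c_j=(P_j^*)'$. By the chain rule, (H1) and $|P'|\le C+|\Delta'|$,
\[
|F|\le C\big(|\Delta|+|\Delta'|+\eps^2\big).
\]
Let $[0,T_1]\subset[0,T]$ be an interval on which $E+|\Delta|\le\eta'$, where $\eta'$ is small enough for Proposition~\ref{prop:apriori}. By~\eqref{eq:velocity},
\begin{equation}\label{eq:Delta}
|\Delta'|\le CE+C\kappa me^{-mt/2},\qquad|\Delta(t)|\le C\kappa+C\int_0^tE\,dt' .
\end{equation}
For $k\ge\max\{k_0,1\}$ put $E_k=\sup_{[0,T_1]}e^{-k^2t}E(t)\ge\eps^2$. Then $|F|\le CE_ke^{k^2t}+C\kappa me^{-mt/2}$. If $k\kappa\le1$, Lemma~\ref{lem:slow}(b), (c) and Proposition~\ref{prop:apriori} give
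\[
E_k\le C(\delta+\eps^2)+Ck^{-1}E_k,
\]
with $C$ independent of $k$. We fix $k\ge2C$ and then take $\eps$ small. With~\eqref{eq:Delta} this yields $E+|\Delta|\le Ce^{k^2T}(\delta+\eps^2)$ on $[0,T_1]$. For small $\delta_0$ the bound is less than $\eta'/2$, so by continuity it holds on $[0,T]$. Finally $\|J_\kappa*w-w^*\|_\infty\le C(|\Delta|+\eps^2)$, which completes the proof.\qed

\subsection{Solutions of the free boundary problem (Proof of Proposition~\ref{prop:fbp})}\label{sec:fbpexistence}

(i) For small $T$, consider the curves $P\in C^{1+1/8}([0,T])$ that have the initial position and velocity prescribed by the data, and whose derivative has H\"older seminorm at most $1$. They form a compact convex subset of $C^1$. Given such a curve, map each gap affinely to $(0,1)$, translate the two half-lines, and rescale time on each piece. The Dirichlet problem for $w$ becomes
\[
w_s=Aw+\Phi,\qquad\Phi=b_1w_y+b_2w+b_3 .
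\]
Here $A$ is the Dirichlet Laplacian, which is sectorial on $L^\infty$~\cite{Lun}, and $w_0\in D(A)$. The $b_i$ are bounded, and $C^{1/8}$ in $s$ uniformly in $y$.

Since $\|e^{sA}\|_{L^\infty\to W^{1,\infty}}\le Cs^{-1/2}$, there is a unique mild solution. It is bounded in $C^{1/4}$ with values in $W^{1,\infty}$, and this uses only the boundedness of the $b_i$. So $\Phi$ is $C^{1/8}$ with values in $L^\infty$, and the identity
\[
Aw(s)=e^{sA}Aw_0+\int_0^sAe^{(s-s')A}\big(\Phi(s')-\Phi(s)\big)ds'+(e^{sA}-I)\Phi(s)
\]
bounds $w_{yy}$ and $w_s$. The new velocities $\tau c_j$ depend continuously on $P\in C^1$ and are bounded in $C^{1/4}$. Their $C^{1/8}$ seminorm is thus at most $CT^{1/8}\le1$. Schauder's fixed point theorem gives a solution. It is regular because $p_j^+>0>p_j^-$ for $t>0$, by Hopf's lemma.

If the velocities stay bounded and the gaps stay away from zero up to a finite time, the same estimates bound $P'$ in $C^{1/4}$, and then $w_{xx}$. So the construction can be restarted at that time.

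(ii) The difference $r=w^*-w(\cdot;P^*(t))$ vanishes at $t=0$ and on the curves. It solves $r_t=\cL r-\partial_Pw\cdot(P^*)'$, and so $|r|\le Ct$. Differentiating $w(P_j;P)=0$ gives $\partial_{P_i}w(P_j^\pm;P)=-\delta_{ij}p_j^\pm$. The source therefore tends to $\tau c_jp_j^\pm$ as $(x,t)\to((P_j^0)^\pm,0)$.

By $L^p$ estimates up to the boundary, $t^{-1}r(P_j^*(ts)\pm\sqrt t\,y,\,ts)$ and its $y$-derivative converge locally uniformly as $t\downarrow0$. The limit solves the heat equation on $y>0$ with zero data and this constant source. Hence it equals $\tau c_jp_j^\pm\int_0^s\operatorname{erf}\big(y/(2\sqrt{s'})\big)ds'$, and
\[
r_x(P_j^\pm,t)=\pm2\tau c_jp_j^\pm\sqrt{t/\pi}+o(\sqrt t).
\]
Inserting this in~\eqref{eq:FBP}, we obtain
\[
(P_j^*)'=\tau c_j(P^*,0)+\frac{\tau^2}{9\sqrt\pi}\left[(p_j^+)^4-(p_j^-)^4\right]\sqrt t+o(\sqrt t).
\]
Since $c_j(P^*,0)-c_j(P^{\rm ode},0)=\cO(t)$, integration gives~\eqref{eq:memory}.\qed

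\section{Discussion}\label{sec:discussion}

We have shown that, for $\eps\ll1$ and bounded $\mu,\nu,\tau$, two conditions decide whether the pulse location ODE describes~\eqref{eq:model}. The NLEP must be stable, up to the marginal case, and $\tau$ must be small. Weak damping of the slow field is not in itself an obstruction. What matters is whether the slow field relaxes before the pulses have crossed its own length scale, and $\tau$ is the ratio of these two times. When $\tau$ is of order one the slow field remembers the path of the pulses, as the $t^{3/2}$ term in~\eqref{eq:memory} shows.

For the ecological application, this means that conclusions drawn from trajectories of~\eqref{eq:ODE} apply to the PDE once $\eps,\mu,\nu,\tau$ are small. Examples are the uphill and downhill migration of vegetation patches and the trapping of several patches by a hill, both computed in~\cite{BCD}. The constants in Lemma~\ref{lem:linear} come from a compactness argument, so we do not obtain a numerical value for how small the parameters must be.

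Several questions remain open. We construct an attracting neighbourhood of the $N$-pulse patterns, not an exactly invariant manifold. We do not follow a pattern through a loss of NLEP stability, where pulses are observed to disappear~\cite{BD}. We treat neither pulse splitting, $\eps=\cO(1)$, nor the limit $\tau\to\infty$. Finally, we do not know whether velocities in~\eqref{eq:FBP} can blow up in finite time.

\end{document}
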